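\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={15cm,21cm},centering]{geometry}

\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\k}{\kappa}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\f}{\varphi}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Baire}{\operatorname{Baire}}
\newcommand{\Borel}{\operatorname{Borel}}
\newcommand{\CUB}{\operatorname{CUB}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Le}{\mathsf{le}}
\newcommand{\Lt}{\mathsf{lt}}
\newcommand{\Val}{\mathsf{val}}
\newcommand{\Br}{\mathsf{bar}}
\newcommand{\Sl}{\mathsf{seal}}

\swapnumbers
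\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Open}[Thm]{Open Question}

\title{Uniformization and Periodicity in the Generalized Baire Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\k$ be an uncountable cardinal with $\k^{<\k}=\k$. We construct a
$<\k$-closed $\k^+$-c.c.\ forcing after which the classes
$\Pi^1_{2k+1}(\k)$ and $\Sigma^1_{2k+2}(\k)$ have the uniformization and
prewellordering properties for all $k<\omega$. Thus Kond\^o's theorem,
and the periodic pattern that projective determinacy gives to these
properties on the reals, can hold in the generalized Baire space. No
large cardinals are used. In the same model disjoint $\Sigma^1_1(\k)$
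sets are separated by $\Delta^1_1(\k)$ sets, although
$\Borel^*(\k)=\Sigma^1_1(\k)$.
\end{abstract}

\vspace{15pt}

Much of the classical theory of analytic sets rests on three theorems.
Disjoint $\Sigma^1_1$ sets can be separated by a $\Delta^1_1$ set. Every
$\Pi^1_1$ set carries a $\Pi^1_1$ norm. Finally, by a theorem of
M.~Kond\^o \cite{Ko}, every $\Pi^1_1$ relation contains a $\Pi^1_1$
function with the same domain. Under projective determinacy the three
statements return at every odd level of the projective hierarchy. This
is the content of the periodicity theorems of J.~Addison, D.~Martin and
Y.~Moschovakis, see \cite[Ch.~6]{Mo}.

The same statements make sense in the generalized Baire space
$\Baire(\k)=\k^\k$, where $\k=\k^{<\k}$ is uncountable. The classical
proofs do not carry over, because they use the ranks of well-founded
trees, and a tree without branches of length $\k$ has no such rank.
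A.~Mekler and J.~V\"a\"an\"anen \cite{MV} compared trees by games instead,
and separated disjoint $\Sigma^1_1(\k)$ sets by a $\Borel^*(\k)$ set and its
dual. These sets are defined by games that need not be determined, and
they can be far from $\Delta^1_1(\k)$: in $L$ every $\Sigma^1_1(\k)$ set is
$\Borel^*(\k)$, see \cite{FHK} and the survey of T.~Hyttinen and
V.~Kulikov \cite{HK}. In fact all three classical theorems fail in $L$,
since the canonical well-ordering gives the reduction property to
$\Sigma^1_1(\k)$. So one can only ask how much of the classical theory is
consistent.

Recently S.~Hoffelner \cite{Ho2} forced the first theorem, separation,
for $\k=\omega_1$. He asked whether his construction can be made to give
reduction, whether it extends to larger $\k$, and how it bears on the
relation between $\Borel^*(\k)$ and $\Delta^1_1(\k)$. We show that all three
theorems can be forced, for any $\k=\k^{<\k}>\omega$ and at all odd levels
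simultaneously (Theorem~\ref{thm:main}).

The proof combines coding with a transfinite process that thins out a
class of forcings. The rank of a statement is the time at which no
remaining forcing can make it false. The idea of such a thinning is due
to Hoffelner, who used it on the reals to force reduction \cite{Ho1}
and uniformization at any one level $\Pi^1_n$, $n\ge3$ \cite{Ho4}; see
\cite{Ho3} for his work on third-order arithmetic. We code by shooting
clubs through sets read from a generic diamond sequence, so that the
whole forcing has a closed dense subset. This device is also known; it
goes back to K.~Kunen \cite{Ku}, and versions of it appear in
\cite{MS,HL,HK}. We add two things. The iterations run along
semilattices, so that every element of $\Baire(\k)$ has a least support in
which a witness for it can be sought. The iterations also carry ordinal
labels, which let us postpone a decision until it can no longer affect
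the ranks already assigned. The labels are what makes it possible to
pass from one odd level to the next.

The first section recalls the definitions and the second describes the
coding. The third and fourth contain the induction on the levels. In the
fifth we obtain the model and draw consequences for $\Borel^*(\k)$ sets and
for the language $M_{\k^+\k}$.

\section{Uniformization and Related Properties}

Throughout, $\k$ is uncountable and $\k^{<\k}=\k$. The basic open subsets of
$\Baire(\k)$ are the sets $\{x\mid p\subseteq x\}$ with $p\in\k^{<\k}$. All
classes are boldface, and in proofs we omit $\k$ from their names.

\begin{Def}
\begin{enumerate}
\item The $\Sigma^1_1(\k)$ sets are the projections of closed sets, the
$\Pi^1_n(\k)$ sets are the complements of $\Sigma^1_n(\k)$ sets, and the
$\Sigma^1_{n+1}(\k)$ sets are the projections of $\Pi^1_n(\k)$ sets. Also
$\Delta^1_n(\k)=\Sigma^1_n(\k)\cap\Pi^1_n(\k)$.
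\item A class $\Lambda$ has the \emph{prewellordering property} if for every
$B\in\Lambda$ there is a function $\f$, with ordinal values on $B$ and the
value $\infty$ elsewhere, such that the relations ``$u\in B$ and
$\f(u)\le\f(v)$'' and ``$\f(u)<\f(v)$'' are in $\Lambda$.
\item $\Lambda$ has the \emph{uniformization property} if every
$B\subseteq\Baire(\k)^2$ in $\Lambda$ contains the graph of a function which
is defined on the first projection of $B$ and whose graph is in $\Lambda$.
\item $\Lambda$ has the \emph{reduction property} if for all $B_0,B_1\in\Lambda$
there are disjoint $B_i'\subseteq B_i$ in $\Lambda$ with
$B_0'\cup B_1'=B_0\cup B_1$. It has the \emph{separation property} if any two
disjoint sets in $\Lambda$ are separated by a set which is in $\Lambda$
together with its complement.
\end{enumerate}
\end{Def}

The following implications are classical and do not depend on $\k$.

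\begin{Lemma}\label{lem:classical}
If $\Pi^1_n(\k)$ has the prewellordering and uniformization properties,
then so does $\Sigma^1_{n+1}(\k)$. Then both classes have the reduction
property, and $\Sigma^1_n(\k)$ and $\Pi^1_{n+1}(\k)$ have the separation
property.
\end{Lemma}
\begin{proof}
Given $\f$ for a $\Pi^1_n$ set of pairs, let $\psi(x)=\min_y\f(x,y)$. The two
relations for $\psi$ are obtained from those for $\f$ by the prefix
$\exists y\forall y'$. To uniformize the relation $\exists v\,C(x,y,v)$,
uniformize $C$ in the pair $(y,v)$ and project. For reduction, uniformize
$(B_0\times\{0\})\cup(B_1\times\{1\})$. For separation, reduce the complements.
\end{proof}

For $\Borel^*(\k)$ sets and the language $M_{\k^+\k}$ we refer to
\cite[Sections 1 and 2]{HK}, where the following can be found. We use it
only for the corollaries. Here $\CUB_\omega(\k)$ is the set of those $x$ for
which $\{\alpha\mid x(\alpha)>0\}$ contains an unbounded set closed under
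limits of $\omega$-sequences.

\begin{Fact}\label{fact:HK}
\begin{enumerate}
\item $\Delta^1_1(\k)\subseteq\Borel^*(\k)\subseteq\Sigma^1_1(\k)$ and
$\Delta^1_1(\k)\ne\Sigma^1_1(\k)$.
\item $\CUB_\omega(\k)$ is $\Borel^*(\k)$. Arbitrary open sets may be used as
labels in $\Borel^*(\k)$-codes, so $\Borel^*(\k)$ is closed under continuous
preimages.
\item Every $\Delta^1_1(\k)$ set of codes of structures that is closed under
isomorphism is definable by a determined $M_{\k^+\k}$-sentence.
\end{enumerate}
\end{Fact}

Let $\la x,y\ra$ be the result of interleaving $x$ and $y$. For odd $n$ let
$A_n$ be the set of all $\la\la e,x\ra,y\ra$ such that
\[
\forall v_1\exists v_2\cdots\forall v_n\ \ (x,y,v_1,\dots,v_n)\in O_e,
\]
where $O_e$ is the union of the basic open sets listed by $e$. The set $A_n$
is $\Pi^1_n$. Every $\Pi^1_n$ statement about $x$ and $y$ has the form
$\la\la e,x\ra,y\ra\in A_n$. All our models will have the same basic open
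sets, so the same $e$ works in every model that contains the parameters
of the statement. In particular it is enough to prove the prewellordering
and uniformization properties for $A_n$, viewed as a set of pairs $\la x,y\ra$.

Let $\Le(u,v)$, $\Lt(u,v)$, $\Val(u,v)$, $\Br(u,v)$ and $\Sl(u,v)$ be the
sequences $i^\frown\la u,v\ra$ for $i=0,1,2,3,4$ respectively, and let $z_*$ be
the constant function with value $5$. The \emph{subject} of $\Le(u,v)$ and of
$\Lt(u,v)$ is $u$, and the subject of $\Val(x,y)$ is $\la x,y\ra$. Other
sequences have no subject.

\section{Coding Along Templates}

Let $\mu=(2^\k)^+$. Our forcings add a function $D\colon\k\to\k^{<\k}$. For
$z\in\Baire(\k)$ let
\[
S(z)=\{\delta<\k\mid \cf\delta=\omega\text{ and }D(\delta)=z\rest\delta\}.
\]
We code $z$ by adding a club disjoint from $S(z)$.

\begin{Def}
A \emph{template} is a non-empty well-founded partial order $t$ in which any
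two \emph{nodes} $\xi,\eta$ have an infimum $\xi\wedge\eta$, together with the
data below. An \emph{initial part} is a non-empty downward closed subset with
the induced data. The data and the forcings $\P_s$, for initial parts $s$,
are defined by simultaneous recursion. We write $t\rest\xi$ for
$\{\eta\mid\eta\le\xi\}$, and in subscripts and restrictions we abbreviate it
by $\xi$.
\begin{enumerate}
\item Some nodes are \emph{coding nodes}. A coding node $\xi$ has a largest
predecessor $\xi^-$ and carries a $\P_{\xi^-}$-name $\dot z_\xi$ for an element
of $\Baire(\k)$.
\item Every node $\xi$ carries a $\P_\xi$-name for a well-ordering $\lhd_\xi$ of
$\Baire(\k)$.
\item A condition of $\P_s$ is a pair $p=(d^p,c^p)$. Here $d^p$ maps an ordinal
below $\k$ into $\k^{<\k}$, and $c^p$ assigns non-empty closed bounded subsets
of $\k$ to fewer than $\k$ coding nodes of $s$. Put
$p\rest s'=(d^p,c^p\rest s')$. For $\xi\in\dom c^p$ we require that
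$p\rest\xi^-$ is a condition which forces
$c^p(\xi)\cap S(\dot z_\xi)=\varnothing$.
\item $q\le p$ if $d^q\supseteq d^p$ and $c^q(\xi)$ end-extends $c^p(\xi)$ for
all $\xi\in\dom c^p$.
\end{enumerate}
The largest node, if there is one, is the \emph{top}. A template is
\emph{small} if its nodes are ordinals below $\mu$ and it belongs to $H(\mu)$.
Then it has at most $2^\k$ nodes, and there are at most $2^\k$ nice names for
elements of $\Baire(\k)$.
\end{Def}

If $G$ is $\P_t$-generic, then $D=\bigcup_{p\in G}d^p$. We write
$G_s=G\cap\P_s$ and $M_s=\Baire(\k)\cap V[G_s]$. For a coding node $\xi$, let
$g_\xi$ be the characteristic function of the club
$\bigcup_{p\in G}c^p(\xi)$.

To check that a pair $r$ of the right shape is a condition, we use
induction on $\xi$, and so may assume that $r\rest\xi^-$ is a condition. Then
the following is enough.
\begin{itemize}
\item[$(*)$] Each point of $c^r(\xi)$ either lies in $c^p(\xi)$ for some
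condition $p$ with $r\le p$, or is forced by $r\rest\xi^-$ to lie outside
$S(\dot z_\xi)$.
\end{itemize}
In particular, successor ordinals can always be added to the sets $c^p(\xi)$.

\begin{Lemma}\label{lem:basic}
Let $t$ be a template, $s$ and $s'$ initial parts, and $G$ generic for $\P_t$.
\begin{enumerate}
\item $\P_t$ has the $\k^+$-c.c.\ and a dense $<\k$-closed subset.
\item $\P_s$ is a complete suborder of $\P_t$ with projection
$p\mapsto p\rest s$. Moreover $M_s\cap M_{s'}=M_{s\cap s'}$, and $g_\xi\in M_s$
iff $\xi\in s$.
\item In $V[G]$, the set $S(z)$ is non-stationary iff $z=z_\xi$ for some coding
node $\xi$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By the $\Delta$-system lemma, among any $\k^+$ conditions there are two
with the same $d$ whose functions $c$ agree on their common domain. By $(*)$
their union is a condition.

Call $p$ \emph{flat of height $\delta$} if $\dom d^p=\delta+1$ and
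$\max c^p(\xi)=\delta$ for all $\xi\in\dom c^p$. Flat conditions of successor
height are dense. Consider a descending sequence of fewer than $\k$ flat
conditions. If the heights are eventually constant, its union is a flat
lower bound. Otherwise let $\delta$ be their supremum, take the union, put
$d(\delta)=\varnothing$ and add $\delta$ to every $c(\xi)$. This is a condition
by $(*)$.

(ii) If $q\in\P_s$ and $q\le p\rest s$, then
$(d^q,\,c^q\cup c^p\rest(t\setminus s))$ is a common extension of $p$ and $q$
by $(*)$. This proves the first statement. It also shows that over
$V[G_{s\cap s'}]$ the map $p\mapsto(p\rest s,p\rest s')$ densely embeds the
quotient of $\P_{s\cup s'}$ into the product of the quotients of $\P_s$ and
$\P_{s'}$. So $G_s$ and $G_{s'}$ are mutually generic over $V[G_{s\cap s'}]$,
which gives the second statement. Suppose $\xi\notin s$, $\dot x$ is a
$\P_s$-name and $\xi\in\dom c^p$. Take a successor $\alpha>\max c^p(\xi)$ and
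decide $\dot x(\alpha)$ by extending only $p\rest s$. We are then free to put
$\alpha$ into $c(\xi)$ or to skip it. Hence $g_\xi\notin M_s$.

(iii) One direction is clear. For the other, suppose $p$ forces that $\dot C$
is a club and that $\dot z\ne\dot z_\xi$ for all coding nodes $\xi$. Using (i),
choose a descending sequence of flat conditions $p_n\le p$ of increasing
heights $\delta_n$ such that $p_{n+1}$
\begin{itemize}
\item decides $\dot z\rest\delta_n$ and forces that $\dot C$ meets
$[\delta_n,\delta_{n+1})$, and
\item for each $\xi\in\dom c^{p_n}$, decides $\dot z$ and $\dot z_\xi$ differently
at some point below $\delta_{n+1}$.
\end{itemize}
Let $\delta=\sup_n\delta_n$ and let $w\in\k^\delta$ be the decided value of
$\dot z\rest\delta$. Take the union of the $p_n$, put $d(\delta)=w$ and add
$\delta$ to every $c(\xi)$. For each such $\xi$, some $p_n$ forces
$\dot z_\xi\rest\delta\ne w$, and then so does $p_n\rest\xi^-$. By $(*)$ we have a
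condition, and it forces $\delta\in\dot C\cap S(\dot z)$.
\end{proof}

Suppose that $t$ and $r$ are templates and $\zeta$ is a node with
$t\cap r=t\rest\zeta=r\rest\zeta$. Then $t\cup r$ is a template, since for
$\xi\in t\setminus r$ and $\eta\in r\setminus t$ we have
$\xi\wedge\eta=(\xi\wedge\zeta)\wedge(\eta\wedge\zeta)$. We say that $r$ is
\emph{glued} to $t$ at $\zeta$. A union of templates, each an initial part of
the later ones, is a template, so we can glue many templates at once. When
necessary we first replace $r$ by a \emph{copy}, that is, we rename its nodes
outside $t\rest\zeta$ and transport the names.

\begin{Lemma}\label{lem:copies}
Suppose that $\k$ copies $\pi_i[r]$ of $r$, glued at $\zeta$, are initial parts
of $t$. If $G$ is $\P_t$-generic, $q\in\P_r$ and $q\rest\zeta\in G$, then
$\pi_i(q)\in G$ for some $i$.
\end{Lemma}
\begin{proof}
Let $p\le q\rest\zeta$. For some $i$, no node of $\pi_i[r]$ outside $t\rest\zeta$
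is in $\dom c^p$. Then $p$ and $\pi_i(q)$ are compatible by $(*)$.
\end{proof}

\section{Layers and Ranks}

We now put layers of labels on templates. Layer $k$ serves the class
$\Pi^1_{2k+1}$, and its labels should be thought of as times. A witness for $x$
will be sought in the least living node whose model contains $x$, so more
witnesses become available when nodes die. Bars and seals provide the
coding for the next level: the existence of a bar without a seal will be a
$\Sigma^1_{2k+3}$ statement.

Let $\theta_{-1}=\mu$ and $\theta_k=(2^{\theta_{k-1}})^+$.

\begin{Def}\label{def:layer}
A \emph{$0$-template} is a template. All its nodes are \emph{living}, and a
coding node $\xi$ is a \emph{$0$-code} for $z_\xi$. A \emph{$(k+1)$-template} is
a $k$-template together with \emph{layer $k$}, which consists of the following
data, with labels in $\theta_k\cup\{\infty\}$.
\begin{enumerate}
\item Each living node $\zeta$ of the $k$-template has a label $e(\zeta)$, and
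$e(\zeta\wedge\eta)\ge\min\{e(\zeta),e(\eta)\}$. The \emph{living} nodes of the
$(k+1)$-template are those with $e(\zeta)=\infty$.
\item Some coding nodes $\xi$ are \emph{bars}. A bar has a label $\ell(\xi)$ and a
$\P_{\xi^-}$-name $\dot w_\xi$ for an element of $\Baire(\k)$. If
$\ell(\xi)=\infty$, then $\xi$ is a \emph{$(k+1)$-code} for $w_\xi$.
\item Some other coding nodes $\xi$ are \emph{seals}. A seal is attached to a bar
$\xi^*<\xi$ and has a label $\ell(\xi)\ge\ell(\xi^*)$.
\end{enumerate}
For $j\le k$, the \emph{reduct} $t^j$ of a $k$-template $t$ is obtained by
forgetting the layers from $j$ on. We write $s\tle t$ if $s=t\rest\zeta$ for a
living node $\zeta$ of $t$.
\end{Def}

The layers do not affect the forcing, and smallness refers to $t^0$. Living
nodes are closed under infima. By the formula for infima given above,
gluing $k$-templates at a living node produces a $k$-template.

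We shall define sets $\K_k$ of small $k$-templates with a living top. They
will be closed under isomorphism, and $t\in\K_{k+1}$ will imply $t^k\in\K_k$.
Once $\K_0,\dots,\K_k$ are given, call a $k$-template $t$ \emph{sound} if
\begin{itemize}
\item for $j\le k$, every $s\tle t^j$ belongs to $\K_j$, and
\item for $j<k$, every $j$-code whose name is not $\check z_*$ lies below a living
node of $t^{j+1}$.
\end{itemize}
Here and below, ``below'' includes equality.

\begin{Thm}\label{thm:induction}
There are sets $\K_k$ as above with the following properties.
\begin{itemize}
\item[\textup{(H1)}] If $s\tle t\in\K_k$, then $s\in\K_k$, and $\Sigma^1_{2k+1}$
statements are upward absolute from $V[G_s]$ to $V[G_t]$.
\item[\textup{(H2)}] There is a $\Sigma^1_{2k+1}$ formula $\Code_k(z)$, with
parameter $D$, such that every member of $\K_k$ forces that $\Code_k(z)$ holds
iff $z$ has a $k$-code.
\item[\textup{(H3)}] Every small sound $k$-template is an initial part of a member
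of $\K_k$ which has no new $k$-codes and whose only new living node is its top.
\item[\textup{(H4)}] If a small $k$-template is the union of a strictly
$\tle$-increasing chain in $\K_k$ of cofinality $\k^+$, then adding a living
non-coding top to it gives a member of $\K_k$.
\end{itemize}
Moreover every member of $\K_{k+1}$ forces that $\Pi^1_{2k+1}(\k)$ has the
prewellordering and uniformization properties.
\end{Thm}

The proof takes the rest of this section and the next. Let $\K_0$ consist of
all small templates with a top. Then (H1) and (H2) follow from
Lemma~\ref{lem:basic}, with $\Code_0(z)$ saying that $S(z)$ is non-stationary.
For (H3) and (H4) just add a non-coding top.

Now fix $k$ and assume that $\K_0,\dots,\K_k$ have been defined. By (H1), members
of $\K_k$ are sound. So is any union of sound initial parts. Write
$A=A_{2k+1}$ and $\theta=\theta_k$. Until the end of Section~\ref{sec:closed},
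templates are small $(k+1)$-templates unless we say otherwise. Labels, bars and
seals are those of layer $k$, a \emph{code} is a $k$-code, and $z$ is
\emph{coded} if it has a $k$-code. A \emph{witness} for $x$ is a $y$ with
$\la x,y\ra\in A$.

A template $t$ is \emph{admissible} if it has a living top and $t^k\in\K_k$. If
$t^k$ is sound, apply (H3) to $t^k$ and give the new top the label $\infty$. We
denote the resulting admissible template by $t^+$. It has no new codes, bars or
seals. For $\beta<\theta$, let $t[\beta]$ be obtained from $t$ by changing every
label $\ge\beta$ to $\infty$. This operation preserves admissibility and $\tle$.

\begin{Def}\label{def:process}
By recursion on $\beta<\theta$ we define a set $\Gamma_\beta$ of templates and
several notions \emph{at time $\beta$}. They apply to any $t$ with
$t[\beta]\in\Gamma_\beta$ and are computed in $t[\beta]$.

The set $\Gamma_\beta$ consists of the admissible $t=t[\beta]$ such that, for all
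$\gamma<\beta$, we have $t[\gamma]\in\Gamma_\gamma$ and $\P_t$ forces that no coded
element is prohibited at time $\gamma$.

Let $t\in\Gamma_\beta$ and work in a $\P_t$-generic extension $V[G]$.
\begin{enumerate}
\item $u$ is \emph{safe} if, whenever $t\tle r\in\Gamma_\beta$, the quotient
$\P_r/G=\{q\in\P_r\mid q\rest t\in G\}$ forces $u\in A$. Let $\f_\beta(u)$ be the
least time $\gamma\le\beta$ at which $u$ is safe, and $\infty$ if there is none.
\item The \emph{home} $h(u)$ is the least living node $\zeta$ with $u\in M_\zeta$.
It exists by Lemma~\ref{lem:basic}(ii) and well-foundedness. An element $z$ is
\emph{premature} if it has a code below $h(z)$.
\item $y$ is a \emph{candidate} for $x$ if $y\in M_{h(x)}$, $\la x,y\ra$ is safe and
$\Val(x,y)$ is not premature. The partial function $f_\beta$ extends
$\bigcup_{\gamma<\beta}f_\gamma$. At any other $x$ it is defined iff there is a
candidate, and its value is the $\lhd_{h(x)}$-least candidate.
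\item The set $F_\beta$ consists of the elements
\[
\begin{array}{ll}
\Le(u,v)&\text{if }\f_\beta(u)<\infty\text{ and }\f_\beta(u)\le\f_\beta(v),\\
\Lt(u,v)&\text{if }\f_\beta(u)<\f_\beta(v),\\
\Val(x,f_\beta(x))&\text{if }x\in\dom f_\beta,\\
\Br(w_\xi,g_\xi)&\text{if $\xi$ is a bar},\\
\Sl(g_{\xi^*},g_\xi)&\text{if $\xi$ is a seal with }\ell(\xi)<\beta.
\end{array}
\]
\item An element $z$ with subject $u$ is \emph{finished} if either $u\notin A$ in
$V[G_{h(z)}]$, or $u$ is safe and, in case $z=\Val(x,y)$, also
$x\in\dom f_\beta$. Elements without a subject are finished.
\item $z$ is \emph{prohibited} if $z\in F_\beta$, or $z$ is premature and not
finished.
\end{enumerate}
\end{Def}

All this is invariant under isomorphisms of templates. A safe element is in
$A$, as we may take $r=t$. It stays safe at later times, because
$t\tle r\in\Gamma_\beta$ implies $t[\gamma]\tle r[\gamma]\in\Gamma_\gamma$ for
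$\gamma<\beta$. The sets $F_\beta$ increase, and the subject of an element of
$F_\beta$ is safe. If $u$ is safe at time $\gamma$, then $\Le(u,v)$ and $\Lt(u,v)$
belong to a later $F_\beta$ iff they belong to $F_\gamma$. The element $z_*$ is
never prohibited.

\begin{Lemma}\label{lem:coherence}
Let $\beta<\theta$.
\begin{enumerate}
\item Let $t=t[\beta]$ be admissible. Suppose it is forced that every coded
$z\ne z_*$ belongs to $M_s$ for some $s\tle t$ such that $s\in\Gamma_\beta$ and $z$
is not prohibited in $s$ at any time below $\beta$. Then $t\in\Gamma_\beta$. In
particular this holds if every code whose name is not $\check z_*$ lies in some
$s\tle t$ with $s\in\Gamma_\beta$.
\item If $s\tle t\in\Gamma_\beta$, then $s\in\Gamma_\beta$, and on $M_s$ all the
notions at time $\beta$ are the same in $s$ and in $t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use induction on $\beta$.

(i) We show that $t[\gamma]\in\Gamma_\gamma$ by induction on $\gamma\le\beta$. If
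this holds for some $\gamma<\beta$, then (ii) for $\gamma$, applied to
$s[\gamma]\tle t[\gamma]$, shows that no coded element is prohibited in $t$ at time
$\gamma$. This is what is needed to continue.

(ii) The template $s$ is admissible by (H1). Everything coded in $s$ is coded in
$t$, so $s\in\Gamma_\beta$ by (ii) for the times below $\beta$.

Let $u\in M_s$. If $u$ is safe in $s$, then it is safe in $t$, since $t\tle r$
implies $s\tle r$. Suppose it is not safe in $s$. Then there are
$r\in\Gamma_\beta$ with $s\tle r$ and $q\in\P_r/G_s$ which forces $u\notin A$. We may
assume that $r\cap t=s$. By (i), $r'=(t\cup r)^+$ is in $\Gamma_\beta$. We have
$t\tle r'$ and $q\rest t=q\rest s\in G$. By (H1), $q$ still forces $u\notin A$ in
$\P_{r'}/G$. So $u$ is not safe in $t$.

The home of an element of $M_s$ is a node of $s$. Therefore $\f_\beta$, prematurity,
candidates, $f_\beta$ and being finished are computed in the same way in $s$ and
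$t$. Finally, if $\Br(w_\xi,g_\xi)$ or $\Sl(g_{\xi^*},g_\xi)$ is in $M_s$, then
$\xi\in s$ by Lemma~\ref{lem:basic}(ii). So the same holds for $F_\beta$.
\end{proof}

We refer to (ii) as \emph{coherence}. The ordinal labels of a template are bounded
in $\theta$. Let $\Gamma_\infty$ be the set of templates that belong to
$\Gamma_\beta$ for all $\beta<\theta$ above their ordinal labels. For
$t\in\Gamma_\infty$ put
\[
\f=\min_{\beta<\theta}\f_\beta,\qquad f=\bigcup_{\beta<\theta}f_\beta,\qquad
F=\bigcup_{\beta<\theta}F_\beta .
\]
We say that $u$ is \emph{ranked} if $\f(u)<\infty$, and that $y$ is a \emph{ranked
witness} for $x$ if $\la x,y\ra$ is ranked. When no time is mentioned, homes and
prematurity refer to times above the ordinal labels. By counting names and using
the $\k^+$-c.c., there is $\delta<\theta$ above the ordinal labels of $t$ such that
$\f=\f_\delta$, $f=f_\delta$ and $F=F_\delta$ are forced. We call it a \emph{bound}
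for $t$.

\begin{Lemma}\label{lem:fodor}
Let $t\in\Gamma_\infty$, let $G$ be $\P_t$-generic and suppose $u\in M_t$ is not
ranked. Then there are $r\in\Gamma_\infty$ with $t\tle r$ and a condition in
$\P_r/G$ that forces $u\notin A$.
\end{Lemma}
\begin{proof}
Work in $V[G]$. For each $\beta<\theta$ of cofinality $\mu$ above the ordinal labels
of $t$, choose $r_\beta\in\Gamma_\beta$ showing that $u$ is not safe at time $\beta$.
Its ordinal labels are bounded below $\beta$. By Fodor's lemma one $\gamma$ bounds
them for stationarily many $\beta$. In $V$ there are at most
$2^{\theta_{k-1}}<\theta$ templates whose ordinal labels are below $\gamma$. So one
$r$ equals $r_\beta$ for unboundedly many $\beta$, and then $r\in\Gamma_\infty$.
\end{proof}

\section{Closed Templates}\label{sec:closed}

The next lemma carries out everything that a given template calls for. Part (iv)
is needed because a witness for $x$ may have been coded before it became a
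candidate. In that case we produce a fresh copy of it.

\begin{Lemma}\label{lem:complete}
For every $b\in\Gamma_\infty$ there is $c\in\Gamma_\infty$ with $b\tle c$ such that
the following is forced by $\P_c$.
\begin{enumerate}
\item Every $z\in M_b\setminus F$ is coded. Every bar of $b$ with an ordinal label
has a seal with an ordinal label.
\item If $u\in M_b$, or $u$ is the subject of a coded element, then $u$ is ranked or
$u\notin A$.
\item Let $x\in M_b$. If $b\tle r\in\Gamma_\infty$ and some condition in $\P_r/G_b$
forces that $x$ has a ranked witness, then $x$ has a ranked witness in $M_c$.
\item If $x\notin\dom f$ has a ranked witness, then it has a ranked witness $y'$
such that $\Val(x,y')$ is not coded.
\end{enumerate}
\end{Lemma}
\begin{proof}
Given a nice $\P_b$-name $\dot z$, let $\dot z'$ name $z$ if $z\notin F$ and $z_*$
otherwise. Put a new coding node $\xi$ on top of $b$, with $e(\xi)=0$ in layer $0$,
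and make it a code with name $\dot z'$. For $k>0$ this means that
$\dot z_\xi=\check z_*$ and that $\xi$ is a bar of layer $k-1$ with label $\infty$
and $\dot w_\xi=\dot z'$. The resulting template $s$ has a sound reduct $s^k$. In $b$,
an element outside $F$ is never prohibited, since premature elements are coded and
$b\in\Gamma_\infty$. So $s^+\in\Gamma_\infty$ by Lemma~\ref{lem:coherence}(i). In the
same way, given a bar of $b$ with an ordinal label, we get a member of
$\Gamma_\infty$ by putting on top of $b$ a seal for it with the same label and with
$\dot z_\xi=\check z_*$. Let $t_0$ be obtained by gluing all these members of
$\Gamma_\infty$ at the top of $b$. This takes care of (i).

We continue with templates $t_n$ in which every node is below a living node, and
$t_n\rest\zeta\in\Gamma_\infty$ for all living $\zeta$. To get $t_{n+1}$, at each
living node $\zeta$ that is \emph{not maximal} in $t_n$, glue $\k$ copies of each of
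the following templates.
\begin{itemize}
\item[(a)] The templates $t_n\rest\eta$, where $\eta>\zeta$ is living.
\item[(b)] For each $p\in\P_\zeta$ and each nice $\P_\zeta$-name $\dot u$, one
$r\in\Gamma_\infty$ with $t_n\rest\zeta\tle r$ in which some $q$ with
$q\rest\zeta=p$ forces $\dot u\notin A$, if there is such an $r$.
\item[(c)] The same as (b), with ``$\dot u$ has a ranked witness'' in place of
``$\dot u\notin A$''.
\end{itemize}
All the $t_n$ are small. Let $t_\omega=\bigcup_nt_n$ and $c=t_\omega^+$. Then
$c\in\Gamma_\infty$ by Lemma~\ref{lem:coherence}(i), and every code of $c$ is below a
living node of some $t_n$. Note that a maximal node of $t_n$ is still maximal in
$t_\omega$, and that the top of $b$ is not maximal in $t_0$.

Part (iii) follows from (c), Lemma~\ref{lem:copies} and coherence. Similarly, by
(b), Lemmas \ref{lem:fodor} and \ref{lem:copies} and (H1), if $\zeta$ is living and
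not maximal in some $t_n$, then every $u\in M_\zeta$ is ranked or outside $A$. This
gives (ii) for $u\in M_b$. Now let $u$ be the subject of a coded $z$, and let $\zeta$
be a living node of some $t_n$ above the code. Then $h(z)\le\zeta$. If $z$ is
premature, it is finished at all large times, so $u$ is ranked or, by (H1), outside
$A$. Otherwise $h(z)<\zeta$. Then $h(z)$ is not maximal in $t_n$, and
$u\in M_{h(z)}$. This proves (ii).

For (iv), let $y$ be a ranked witness for $x\notin\dom f$. We may assume that
$\Val(x,y)$ is coded. It is not finished at any time, so it is not premature. Since
$y$ is not a candidate at large times, $y\notin M_{h(x)}$. Thus
\[
\zeta=h(x)<\eta=h(\la x,y\ra).
\]
Both nodes are in some $t_n$, because $\eta$ is below any living node above the code.
Take a $\P_\zeta$-name $\dot x$ for $x$ and a $\P_\eta$-name $\dot y$ for $y$. Some
$q\in G_\eta$ forces, for the template $c\rest\eta$, that $\la\dot x,\dot y\ra$ is
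ranked, that its home is the top, and that $\Val(\dot x,\dot y)$ is not coded.

By (a) and Lemma~\ref{lem:copies}, $G$ contains the image of $q$ in a copy of
$c\rest\eta$ glued at $\zeta$. The top $\eta'$ of this copy is maximal in $t_\omega$.
We get a ranked witness $y'$ for $x$ such that $h(\la x,y'\ra)=\eta'$ and
$\Val(x,y')$ has no code below $\eta'$. Suppose it has a code in $c$, and let $\zeta'$
be a living node of $t_\omega$ above this code. Then $\la x,y'\ra\in M_{\zeta'}$, so
$\eta'\le\zeta'$. By maximality $\eta'=\zeta'$, a contradiction.
\end{proof}

\begin{Def}
A template $s\in\Gamma_\infty$ is \emph{closed} if the following hold.
\begin{itemize}
\item[(C1)] $\P_s$ forces that every element of $A$ is ranked.
\item[(C2)] If $s\tle r\in\Gamma_\infty$, then $\P_r$ forces that every $x\in M_s$
with a ranked witness is in $\dom f$.
\item[(C3)] $\P_s$ forces that every $z\notin F$ is coded.
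\item[(C4)] Every bar with an ordinal label has a seal with an ordinal label.
\end{itemize}
Let $\K_{k+1}$ be the set of those $t\in\Gamma_\infty$ for which every $s\tle t$ is
closed.
\end{Def}

\begin{Lemma}\label{lem:closed}
$\K_{k+1}$ satisfies \textup{(H1)}, \textup{(H2)} and \textup{(H4)}. Its members force
that $\Pi^1_{2k+1}(\k)$ has the prewellordering and uniformization properties.
\end{Lemma}
\begin{proof}
Work in the extension by a closed template. Ranked elements are in $A$, and coded
elements are not in $F$. So by (C1), (C3) and (H2) for $k$,
\begin{equation}\label{eq:def}
u\in A\iff\f(u)<\infty,\qquad\qquad z\in F\iff\neg\Code_k(z).
\end{equation}
Hence $F$ is $\Pi^1_{2k+1}$. The two relations associated with $\f$ are
$\Le(u,v)\in F$ and $\Lt(u,v)\in F$, and the graph of $f$ is given by
$\Val(x,y)\in F$. If $x\in\dom f$, then $f(x)$ is a witness for $x$. Conversely, by
(C1) and (C2) every $x$ with a witness is in $\dom f$. This proves the last statement.

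(H1) Let $s\tle t\in\K_{k+1}$. Clearly $s\in\K_{k+1}$. By coherence and
\eqref{eq:def}, membership in $A$ is absolute between $V[G_s]$ and $V[G_t]$. If
$x\in M_s$ has a witness in $M_t$, then by (C2) it has the witness $f(x)\in M_s$. So
$\Sigma^1_{2k+2}$ statements are absolute, and $\Sigma^1_{2k+3}$ statements are upward
absolute.

(H2) Let $\Code_{k+1}(w)$ be the $\Sigma^1_{2k+3}$ formula
\[
\exists g\,\bigl(\neg\Code_k(\Br(w,g))\ \wedge\ \forall g'\,\Code_k(\Sl(g,g'))\bigr).
\]
By \eqref{eq:def}, the first conjunct says that $(w,g)=(w_\xi,g_\xi)$ for a bar $\xi$.
Distinct nodes have distinct $g_\xi$ by Lemma~\ref{lem:basic}(ii). So the second
conjunct says that $\xi$ has no seal with an ordinal label. By (C4) and
Definition~\ref{def:layer}(iii), this is equivalent to $\ell(\xi)=\infty$.

(H4) Let $t$ be the union of the chain $(s_i)$ with the top added. It is admissible by
(H4) for $k$, and so it is in $\Gamma_\infty$ by Lemma~\ref{lem:coherence}(i). By the
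$\k^+$-c.c., $M_t=\bigcup_iM_{s_i}$. An unranked $u\in M_{s_i}$ is outside $A$ in
$V[G_{s_i}]$, and hence in $V[G_t]$ by (H1) for $k$. This gives (C1). Conditions
(C2)--(C4) pass from the $s_i$ to $t$ by coherence.
\end{proof}

It remains to construct closed templates. We alternate Lemma~\ref{lem:complete} with
a change of labels. The change makes the new witnesses available and turns the
unwanted $(k+1)$-codes into ordinary bars. It takes effect only after the relevant
ranks have been assigned.

\begin{Lemma}\label{lem:H3}
$\K_{k+1}$ satisfies \textup{(H3)}.
\end{Lemma}
\begin{proof}
Let $t$ be a small sound $(k+1)$-template and $Z$ the set of its living nodes. Thus
$t\rest\zeta$ is closed for $\zeta\in Z$. We construct $b_i,c_i\in\Gamma_\infty$ and
increasing ordinals $\delta_i<\theta$ for $i<\mu$. Each $b_i$ will have $t$ as an
initial part, its living nodes will be its top and the nodes of $Z$, and its bars
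outside $t$ will have ordinal labels.

Let $b_0=t^+$. It is in $\Gamma_\infty$ by soundness and Lemma~\ref{lem:coherence}(i).
Given $b_i$, let $c_i$ be as in Lemma~\ref{lem:complete}, and let $\delta_i$ be a bound
for $c_i$ greater than the earlier ones. Obtain $b_{i+1}$ from $c_i$ by changing
$\infty$ to $\delta_i$ in the following places:
\begin{itemize}
\item at every living node other than the top and the nodes of $Z$;
\item in the label $\ell$ of every bar outside $t$.
\end{itemize}
The requirements of Definition~\ref{def:layer} are preserved, since $Z$ together with
the top is closed under infima. At a limit $j$, let $w$ be the union of the earlier
templates, where each label takes its final value, and let $b_j=w^+$. If
$\cf j=\k^+$, we use (H4) instead of (H3) in forming $w^+$, so that only a top is added.

The templates $b_j$ are admissible, and
\begin{equation}\label{eq:chain}
b_i\tle c_i\tle b_j[\delta_i]\qquad\text{for }i<j.
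\end{equation}
To keep the construction going we must show that $b_j\in\Gamma_\infty$. Note first that
$b_{i+1}[\delta_i]=c_i$, and so $b_{i+1}\in\Gamma_{\delta_i+1}$.

\begin{Claim}\label{cl:served}
If $x$ has a ranked witness in $c_i$, then $x\in\dom f_{\delta_i+1}$ in $b_{i+1}$, and
$\Val(x,f_{\delta_i+1}(x))$ is not coded in $c_i$.
\end{Claim}
\begin{proof}[Proof of Claim~\ref{cl:served}]
If $x\in\dom f$ in $c_i$, this holds because $\delta_i$ is a bound and
$c_i\in\Gamma_\infty$. Otherwise, by (C2), $x\notin M_\zeta$ for all $\zeta\in Z$. So at
time $\delta_i+1$ the home of $x$ in $b_{i+1}$ is the top. The candidates for $x$ are
then exactly those $y$ for which $\la x,y\ra$ is safe and $\Val(x,y)$ is not coded.
There is one by Lemma~\ref{lem:complete}(iv).
\end{proof}

\begin{Claim}\label{cl:legal}
$b_j\in\Gamma_\infty$ for $j>0$.
\end{Claim}
\begin{proof}[Proof of Claim~\ref{cl:legal}]
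Let $\varepsilon=\sup_{i<j}(\delta_i+1)$. Every code of $b_j$ lies in $c_i$ for some
$i<j$. We have $b_j\in\Gamma_\varepsilon$. For successor $j$ this was noted above. For
limit $j$, \eqref{eq:chain} and Lemma~\ref{lem:coherence}(i) give
$b_j[\gamma]\in\Gamma_\gamma$ for all $\gamma<\varepsilon$, and $\varepsilon$ is a limit
ordinal.

It is now enough to show that if $\gamma\ge\varepsilon$ and $b_j\in\Gamma_\gamma$, then no
coded $z$ is prohibited at time $\gamma$. Let $z$ be coded in $c_i$, where $i<j$. If
$z\in M_\zeta$ for some $\zeta\in Z$, then by coherence its status is the same in $b_j$,
in $t\rest\zeta$ and in $c_i$, so it is not prohibited. Otherwise its home at time
$\gamma$ is the top of $b_j$. We show that $z$ is finished and outside $F_\gamma$.

We know that $z\notin F$ in $c_i$. Suppose $z$ has no subject. Then its membership in
$F_\gamma$ depends only on the bars and seals in $c_i$. The labels of seals are never
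changed, so $z\notin F_\gamma$.

Suppose $z$ has subject $u$, and apply Lemma~\ref{lem:complete}(ii). If $u\notin A$ in
$V[G_{c_i}]$, then $u\notin A$ in $V[G_{b_j}]$ by (H1) for $k$. So $z$ is finished, and
$z\notin F_\gamma$ because $u$ is not safe. Otherwise $u$ is safe at time $\delta_i$ in
$c_i$, and hence in $b_j$ by \eqref{eq:chain}. If $z$ is $\Le(u,v)$ or $\Lt(u,v)$, then it
is finished, and it is outside $F_\gamma$ because it is outside $F_{\delta_i}$. If
$z=\Val(x,y)$, then by Claim~\ref{cl:served} and coherence, $f_{\delta_i+1}(x)$ is defined
in $b_j$ and differs from $y$. Again $z$ is finished and outside $F_\gamma$.
\end{proof}

This completes the construction. Consider a generic extension by the forcing of the
$0$-template $\bigcup_{i<\mu}b_i^0$. Say that $x$ is \emph{served at $i$} if
$x\in\dom f$ in $b_i$. By \eqref{eq:chain}, it is then served at all later stages. Each
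$M_{b_i}$ has size less than $\mu$. So there is a club of $j<\mu$ such that every
$x\in\bigcup_{i<j}M_{b_i}$ that is ever served is served before $j$. By the
$\k^+$-c.c., some club of $V$ is forced to consist of such $j$. Fix $j$ of cofinality
$\k^+$ in this club. Then $M_{b_j}=\bigcup_{i<j}M_{b_i}$.

We check that $b_j$ is closed. By Lemma~\ref{lem:complete}, every $u\in M_{b_i}$ is in
$c_i$ either safe at time $\delta_i$ or outside $A$. Every $z\in M_{b_i}$ is in $c_i$
either coded or a member of $F_{\delta_i}$. By \eqref{eq:chain} these facts remain true in
$b_j$, which gives (C1) and (C3). A bar of $b_j$ with an ordinal label already has this
label in some $b_i$ with $i<j$, and gets a seal in $c_i$. This gives (C4).

For (C2), suppose that $b_j\tle r\in\Gamma_\infty$, that $\dot x$ is a $\P_{b_j}$-name,
and that $q\in\P_r$ forces that $\dot x$ has a ranked witness. Take any generic filter for
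the union that contains $q\rest b_j$. By Lemma~\ref{lem:complete}(iii) and
Claim~\ref{cl:served}, $x$ is served at $j+1$. By the choice of $j$ it is served before
$j$, and hence at $j$. So $q\rest b_j$ forces $\dot x\in\dom f$ in $b_j$, and by coherence
$q$ forces this in $r$.

Thus $b_j\in\K_{k+1}$. Its only new living node is its top. Its new bars have ordinal
labels, so it has no new $(k+1)$-codes.
\end{proof}

Lemmas \ref{lem:closed} and \ref{lem:H3} complete the proof of
Theorem~\ref{thm:induction}.

\section{Consistency of Periodicity}

\begin{Thm}[ZFC]\label{thm:main}
Suppose $\k^{<\k}=\k>\omega$. There is a $<\k$-closed $\k^+$-c.c.\ forcing of size at most
$2^\k$ which forces the following.
\begin{enumerate}
\item For all $k<\omega$, the classes $\Pi^1_{2k+1}(\k)$ and $\Sigma^1_{2k+2}(\k)$ have the
uniformization and prewellordering properties.
\item Every $\Sigma^1_1(\k)$ set is a continuous preimage of $\CUB_\omega(\k)$.
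\end{enumerate}
In particular, cofinalities, $\k^{<\k}=\k$ and the value of $2^\k$ are preserved.
\end{Thm}
\begin{proof}
We use templates that have a layer for every $k<\omega$, and call them sound if all their
reducts are sound. Fix $k(\alpha)<\omega$ for $\alpha<\k^+$ so that each value is taken
cofinally often. We define small sound templates $t_\alpha$, each an initial part of the
later ones. Let $t_0$ have one node, with label $0$ in layer $0$. Take unions at limits.

Given $t_\alpha$, let $k=k(\alpha)$ and extend the reduct $t_\alpha^k$ to some
$s_\alpha\in\K_k$ by (H3). Give the new top the label $0$ in layer $k$, and add nothing
else to the layers from $k$ on. This defines $t_{\alpha+1}$. Its reducts up to $k$ are sound
because $s_\alpha$ is. Its higher reducts have no new living nodes, and there are no new
$j$-codes for $j\ge k$. So $t_{\alpha+1}$ is sound.

Let $T=\bigcup_{\alpha<\k^+}t_\alpha$. It is small, and our forcing is the dense
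$<\k$-closed subset of $\P_T$ given by Lemma~\ref{lem:basic}(i). For each $k$, the reduct
$T^k$ is the union of the $\tle$-chain $\{s_\alpha\mid k(\alpha)=k\}$ in $\K_k$. By (H4) it
becomes a member of $\K_k$ when a non-coding top is added, and this does not change the
forcing. Now (i) follows from Theorem~\ref{thm:induction} and Lemma~\ref{lem:classical}.

For (ii), apply \eqref{eq:def} with $k=0$. It shows that $u\notin A_1$ iff
$\Le(u,u)\notin F$, that is, iff $S(\Le(u,u))$ is non-stationary. All points of this set have
cofinality $\omega$. So it is non-stationary iff the characteristic function of its complement
is in $\CUB_\omega(\k)$. This function depends continuously on $u$, and every $\Sigma^1_1$ set
is a continuous preimage of the complement of $A_1$.
\end{proof}

The next corollary settles the consistency problems behind Questions 1 and 3 of \cite{Ho2}.
It also shows that separation by $\Delta^1_1(\k)$ sets does not imply
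$\Borel^*(\k)=\Delta^1_1(\k)$, which bears on Question 2 there.

\begin{Cor}
In the model of Theorem~\ref{thm:main}, the classes $\Pi^1_{2k+1}(\k)$ and
$\Sigma^1_{2k+2}(\k)$ have the reduction property, and $\Sigma^1_{2k+1}(\k)$ and
$\Pi^1_{2k+2}(\k)$ have the separation property, for all $k<\omega$. Moreover
$\Delta^1_1(\k)\subsetneq\Borel^*(\k)=\Sigma^1_1(\k)$.
\end{Cor}
\begin{proof}
Use Lemma~\ref{lem:classical} and Fact~\ref{fact:HK}(i),(ii).
\end{proof}

In model theory we obtain interpolation by determined sentences on structures of size $\k$.

\begin{Cor}
In the model of Theorem~\ref{thm:main}, any two disjoint $\Sigma^1_1(\k)$ sets of codes of
structures that are closed under isomorphism are separated by a determined
$M_{\k^+\k}$-sentence.
\end{Cor}
\begin{proof}
Let $B_0$ and $B_1$ be the two sets. The closure of a $\Sigma^1_1$ set under isomorphism is
$\Sigma^1_1$. So by separation we can choose $\Delta^1_1$ sets $C_n$, disjoint from $B_1$, such
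that $B_0\subseteq C_0$ and $C_{n+1}$ contains the closure of $C_n$ under isomorphism. Their
union is $\Delta^1_1$ and closed under isomorphism, and Fact~\ref{fact:HK}(iii) applies.
\end{proof}

On the reals, projective determinacy gives regularity properties along with periodicity. Our
construction does not address these.

\begin{Open}
Is Theorem~\ref{thm:main}(i) consistent, relative to large cardinals, with the statement that
every projective subset of $\Baire(\k)$ of size greater than $\k$ contains a homeomorphic copy
of $2^\k$?
\end{Open}

\end{document}
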